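\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp bounds for the martingale transform with two arbitrary filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} and \v{S}kreb proved $\LL^p$ estimates for the transform $\sum_k X_{k-1}(Y_k-Y_{k-1})$ when $X$ and $Y$ are martingales in different coordinates of a product space. We remove the product structure. Consider all pairs of filtrations whose conditional expectations at time $k$ have a commutator of norm at most $\rho_k$. We show that the best constant in the maximal estimate for this class is comparable to an explicit combinatorial quantity, the depth of the sequence $(\rho_k)$. This holds for every sequence and for all $1\leq p,q<\infty$, and no other exponents are possible. For nonincreasing $\rho_k$ the transform is bounded exactly when $\rho_k$ decays at least like a power of $k$. We also give an application to non-adapted stochastic integrals.
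\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Discrete-time estimates}
For real-valued processes $U=(U_k)_{k\geq0}$ and $V=(V_k)_{k\geq0}$ we write
$$ \Delta U_k:=U_k-U_{k-1},\qquad U_n^*:=\max_{0\leq k\leq n}|U_k|,\qquad (U\cdot V)_n:=\sum_{k=1}^{n}U_{k-1}\Delta V_k . $$
Let $(\F_k)_{k\geq0}$ and $(\G_k)_{k\geq0}$ be two filtrations of one probability space, with conditional expectations $P_k:=\E(\cdot|\F_k)$ and $Q_k:=\E(\cdot|\G_k)$. Throughout, $X$ is an $(\F_k)$-martingale, $Y$ is a $(\G_k)$-martingale, $\|\cdot\|_p$ is the $\LL^p$ norm, and $1/r=1/p+1/q$.

When the filtrations coincide, $X\cdot Y$ is Burkholder's transform \cite{Burk}; see \cite{KZ} for recent estimates in that case. Kova\v{c} and \v{S}kreb \cite{KS} studied the filtrations
\begin{equation}\label{eqproduct}
\F_k=\mathcal{A}_k\otimes\mathcal{B},\qquad \G_k=\mathcal{A}\otimes\mathcal{B}_k
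\end{equation}
on a product of probability spaces $(\Omega_1,\mathcal A)$ and $(\Omega_2,\mathcal B)$. They proved an $\LL^4\times\LL^2\to\LL^{4/3}$ estimate. Under a growth condition on $(\F_k\cap\G_k)$ they also obtained the range $1<r<2<p,q<\infty$. Kova\v{c} and Stip\v{c}i\'{c} \cite[\S2]{KSt} extended the first estimate to $p,q\in[4/3,4]$, $r\in[1,4/3]$. The dyadic instance of \eqref{eqproduct} is the twisted paraproduct, which Kova\v{c} \cite{Kov} had bounded for $1<p,q<\infty$, $r<2$, using Bernicot's argument \cite{Ber} for the smaller exponents. The related triangular Hilbert transform has recently been bounded at the symmetric point \cite{OAI}, and then for all $1<p,q,r<\infty$ by Li, Liu, Wang, and Wu \cite{LLWW}. All of these two-variable results concern product measures.

We ask what happens for an arbitrary pair of filtrations. The only information that we use is a bound on the commutators at equal times,
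\begin{equation}\label{eqcomm}
\|P_kQ_k-Q_kP_k\|_{\LL^2\to\LL^2}\leq\rho_k\qquad\text{for all }k\geq0 .
\end{equation}
Every pair satisfies \eqref{eqcomm} with $\rho_k=1/2$. The value $\rho_k=0$ means that $\F_k$ and $\G_k$ are conditionally independent given their intersection \cite[Proposition~7]{KS}. Nothing is assumed about $P_k$ and $Q_l$ for $k\neq l$. Thus the case $\rho=0$ already contains both \eqref{eqproduct} and all nested pairs $\G_k\subseteq\F_k$, which need not commute at different times.

The answer is given by a deletion game. By an \emph{interval} we mean a finite set of consecutive nonnegative integers. Let $\rho=(\rho_k)_{k\geq0}$ be a sequence in $[0,1]$ and start with one interval. In each \emph{round} we may delete, from every maximal interval that still remains, a set $E$ of points with $\sum_{k\in E}\rho_k\leq1$. The \emph{depth}
$$ D(\rho)\in\{1,2,\ldots\}\cup\{\infty\} $$
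is the least $d$ such that every interval can be completely deleted in $d$ rounds. It is a weighted version of the tree-depth of a path \cite{NO}. Clearly $D(0)=1$.

\begin{theorem}\label{thmmain}
Let $1\leq p,q<\infty$. There are constants $c_{p,q},C_{p,q}>0$ such that the following holds for every sequence $\rho$ in $[0,1/2]$.
\begin{itemize}
\item[(a)] If $D(\rho)<\infty$ and the filtrations satisfy \eqref{eqcomm}, then for all $X$, $Y$, and $n$ we have
\begin{equation}\label{eqmain}
\|(X\cdot Y)_n^*\|_{r}\leq C_{p,q}\,D(\rho)\,\|X_n^*\|_{p}\|Y_n^*\|_{q}.
\end{equation}
\item[(b)] There is a pair of filtrations satisfying \eqref{eqcomm} for which the inequality
\begin{equation}\label{eqconverse}
\|(X\cdot Y)_n\|_{r}\leq\Lambda\,\|X_n^*\|_{p}\|Y_n^*\|_{q}
\end{equation}
can hold for all $X$, $Y$, and $n$ only if $\Lambda\geq c_{p,q}\,D(\rho)$.
\end{itemize}
\end{theorem}

The range of exponents cannot be enlarged, even for the filtrations \eqref{eqproduct}; see Section~\ref{secremarks}. For $p,q>1$, Doob's inequality lets us replace $X_n^*,Y_n^*$ with $X_n,Y_n$. The transforms considered in \cite{KS} also carry a coefficient process $K$, which is easy to include.

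\begin{corollary}\label{corK}
Under the hypotheses of Theorem~\ref{thmmain}\,(a), let $K$ be adapted to $(\F_k\cap\G_k)$. Then
\begin{align*}
\|(KX\cdot Y)_n^*\|_r&\leq C_{p,q}D(\rho)\,\|X_n^*\|_p\|(K\cdot Y)_n^*\|_q,\\
\|(K\cdot XY)_n^*\|_r&\leq C_{p,q}D(\rho)\big(\|X_n^*\|_p\|(K\cdot Y)_n^*\|_q+\|Y_n^*\|_p\|(K\cdot X)_n^*\|_q\big).
\end{align*}
If $|K_k|\leq1$ for all $k$, then both left-hand sides are at most $C_{p,q}D(\rho)\|X_n^*\|_p\|Y_n^*\|_q$.
\end{corollary}

The special case $\rho=0$ implies all of \cite[Theorem~1]{KS}, without the growth condition. For other natural sequences the depth is easy to estimate.

\begin{corollary}\label{corrates}
Let $\rho$ be a sequence in $[0,1/2]$ and let $1\leq p,q<\infty$. Let $\Lambda_{p,q}(\rho)$ be the least constant in \eqref{eqconverse} that works for all pairs of filtrations satisfying \eqref{eqcomm}.
\begin{itemize}
\item[(a)] If $\sum_k\rho_k^N\leq1$ for a positive integer $N$, then $\Lambda_{p,q}(\rho)\leq C_{p,q}N$.
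\item[(b)] If $\rho$ is nonincreasing, then $\Lambda_{p,q}(\rho)<\infty$ if and only if $\rho_k=O(k^{-\alpha})$ for some $\alpha>0$.
\item[(c)] If $\rho_k=\varepsilon>0$ for $k\leq n$ and $\rho_k=0$ for $k>n$, then $\Lambda_{p,q}(\rho)$ is comparable to $1+\log(n+2)/\log(1/\varepsilon)$, with constants depending only on $p$ and $q$.
\end{itemize}
\end{corollary}

For $\varepsilon=1/2$, part (c) gives the growth $\log n$ familiar from the triangular truncation of matrices \cite{KP}.

\subsection{An application to non-adapted stochastic integrals}
Let $(\F_s)_{s\geq0}$ and $(\G_s)_{s\geq0}$ be filtrations in continuous time, with respective martingales $X$ and $Y$. Fix $t>0$. A process $H$ is \emph{elementary} if there is a partition $0=t_0<\dots<t_n=t$ such that $H_s=K_{k-1}$ for $t_{k-1}<s\leq t_k$, where $K_k$ is $(\F_{t_k}\cap\G_{t_k})$-measurable. As in \cite{KS}, we put
$$ \int_0^tH_s\,d(X_sY_s):=\sum_{k=1}^nK_{k-1}\big(X_{t_k}Y_{t_k}-X_{t_{k-1}}Y_{t_{k-1}}\big). $$

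\begin{corollary}\label{corint}
Suppose that $\E(\cdot|\F_s)$ and $\E(\cdot|\G_s)$ commute for each $s$. Then the integrals of the elementary processes with $|H|\leq1$ form a set that is bounded in probability. This set is bounded in $\LL^r$ if $X_t\in\LL^p$ and $Y_t\in\LL^q$, where $1<p,q<\infty$.
\end{corollary}

So $XY$ is a good integrator without any moment assumption beyond integrability. In \cite[Corollary~3]{KS} this was shown for $\LL^4$ martingales on a product space.

\subsection{The method}
The control process of \cite{KS} is built from box norms, which require two independent coordinates. We replace it with the distance from a function to a convex set that shrinks with time. This quantity is monotone for any two filtrations. Commutation is needed only to identify the nearest point, one time at a time.

The argument uses several ideas from elsewhere. For matrices, the nearest point is given by soft thresholding of singular values \cite{CCS}. Energies defined by singular values appear in \cite{Kov}, \cite{OAI}, and \cite{LLWW}. The last two papers also absorb the maximal truncation into the test function. Our Proposition~\ref{propbounded} normalizes by conditional densities and interpolates in a resolvent parameter; compare the use of row and column densities and of resolvents in \cite{LLWW}. Summation over the rounds of the game is a weighted Rademacher--Menshov argument. The examples for part (b) are Gaussian, and they come from repeated enlargements of the two filtrations.

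\section{Construction of the control sequence}\label{seccontrol}

The letters $c,C$ denote positive constants that depend only on their subscripts. We use the inequalities of Doob and of Burkholder, Davis, and Gundy, as well as the following standard facts.
\begin{itemize}
\item The dual Doob inequality: $\|\sum_kP_kz_k\|_p\leq p\|\sum_kz_k\|_p$ for $z_k\geq0$ and $1\leq p<\infty$.
\item The vector-valued Doob inequality \cite[Theorem~3.2.7]{HNVW}: the map $(f_I)_I\mapsto(\sup_k|P_kf_I|)_I$ is bounded on $\LL^u(\ell^2)$ for $1<u<\infty$. By duality, $(\sum_kP_kz_{I,k})_I$ is controlled by $(\sum_kz_{I,k})_I$ in $\LL^u(\ell^2)$ when $z_{I,k}\geq0$.
\item Markov's inequality: a polynomial $F$ of degree $N$ with values in a Hilbert space satisfies $\sup_{[-1,1]}\|F'\|\leq N^2\sup_{[-1,1]}\|F\|$.
\end{itemize}

We begin with a dual description of the depth. Write $\rho(J):=\min_{k\in J}\rho_k$. Call every nonempty interval \emph{$0$-branching}. Call an interval \emph{$(d+1)$-branching} if it contains disjoint $d$-branching intervals $J_i$ with $\sum_i\rho(J_i)>1$. An interval that contains a $d$-branching interval is itself $d$-branching.

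\begin{lemma}\label{lemmadepth}
Let $\rho$ be a sequence in $[0,1]$.
\begin{itemize}
\item[(a)] A $d$-branching interval cannot be deleted in $d$ rounds. An interval that is not $d$-branching can be deleted in $2d$ rounds.
\item[(b)] We have $D(\rho)\leq2N D(\rho^N)$ for every positive integer $N$, where $\rho^N:=(\rho_k^N)_{k\geq0}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $d$, the case $d=0$ being trivial. If $I$ is $(d+1)$-branching, then the first round leaves one of the $J_i$ untouched, so more than $d$ further rounds are needed.

Suppose that $I$ is not $(d+1)$-branching. Going from left to right, cut off shortest $d$-branching initial segments $J_1,J_2,\ldots$ for as long as possible. Then $\sum_i\rho(J_i)\leq1$, so in the first round we may delete from each $J_i$ a point where $\rho$ is smallest. Each remaining interval contains at most one of the right endpoints of the $J_i$, and we delete these in the second round. No interval that now remains is $d$-branching, so $2d$ further rounds suffice.

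(b) Unfold the definition $N$ times. An $(N+e)$-branching interval contains disjoint $e$-branching intervals $J$, each at the end of a chain $J^1\supseteq\dots\supseteq J^N=J$, such that $\sum_J\rho(J^1)\cdots\rho(J^N)>1$. Since $\rho(J^i)\leq\rho(J)$, we get $\sum_J\rho(J)^N>1$. By induction, an interval that is $Nd$-branching for $\rho$ is $d$-branching for $\rho^N$. Now apply both halves of (a) with $d=D(\rho^N)$.
\end{proof}

The next proposition is the only step in the upper bound where \eqref{eqcomm} is used directly.

\begin{proposition}\label{propcontrol}
There is an absolute constant $\gamma>0$, the reciprocal of an integer, with the following property. Assume \eqref{eqcomm} and $\sum_{k=0}^n\rho_k^\gamma\leq1$. Let $M\geq1$, and let $h_k,\xi_k$, $0\leq k\leq n$, be real random variables such that $|h_k|\leq M$, $|\xi_k|\leq1$, and $\xi_k$ is $\F_k$-measurable. Suppose that each operator
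$$ H_k\colon\LL^2(\F_k)\to\LL^2(\G_k),\qquad H_k\phi:=Q_k(h_k\phi), $$
is a contraction, and that each of the quantities
$$ \max_k\|h_k\|_2^2,\qquad\max_k\|\xi_k\|_2^2,\qquad\sum_{k=1}^n\|\Delta h_k\|_1,\qquad\sum_{k=1}^n\|P_{k-1}\Delta\xi_k\|_1 $$
is at most $\mu$. Then for every $j\geq1$ the sequence $\Phi^j_k:=(H_k^*H_k)^j\xi_k$ satisfies
$$ \Big(\sum_{k=1}^n\|\Delta\Phi^j_k\|_2^2\Big)^{1/2}\leq Cj^34^jM\mu^{1/2}. $$
\end{proposition}

We first work at a single time. Let $P,Q$ be the conditional expectations with respect to $\sigma$-algebras $\F,\G$, and suppose that $\|PQ-QP\|\leq\varepsilon\leq1$. Let $\mathcal E$ be the set of products $\phi\psi$, where $\phi\in\LL^\infty(\F)$, $\psi\in\LL^\infty(\G;\mathbb R^2)$, and $\|\phi\|_2,\|\psi\|_2\leq1$. Its polar
$$ \mathcal C:=\big\{g\in\LL^2(\Omega;\mathbb R^2):\langle g,e\rangle\leq1\text{ for all }e\in\mathcal E\big\} $$
is closed and convex, and it contains the unit ball of $\LL^\infty$. We have $g\in\lambda\mathcal C$ exactly when the formula $T_g\phi:=Q(g\phi)$, for bounded $\phi$, extends to an operator $\LL^2(\F)\to\LL^2(\G;\mathbb R^2)$ of norm at most $\lambda$. Its adjoint is $T_g^*\psi=P(g^\top\psi)$. We write $|T|:=(T^*T)^{1/2}$ and
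$$ \omega_\lambda(\sigma):=1-\frac{\lambda}{\max(\sigma,\lambda)} . $$

\begin{lemma}\label{lemmathreshold}
Let $f=(f^{(1)},f^{(2)})$ satisfy $|f|\leq M$, let $f^{(2)}$ be $\F$-measurable, and let $0<\lambda\leq M$. Let $g$ be the point of $\lambda\mathcal C$ nearest to $f$ in $\LL^2$, and put $\kappa:=f-g$. Then $|\kappa|\leq M^2/\lambda$ and
$$ \big\|\kappa^{(2)}-\omega_\lambda(|T_f|)f^{(2)}\big\|_2\leq C\varepsilon^\gamma\,\frac M\lambda\,\|f^{(2)}\|_2, $$
where $1/\gamma$ is an absolute positive integer.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmathreshold}]
By scaling we may take $M=1$.

\emph{Step 1: factorization of $\kappa$.}
The characterization of the nearest point gives
$$ b:=\sup_{g'\in\mathcal C}\langle\kappa,g'\rangle=\lambda^{-1}\langle\kappa,g\rangle, $$
and $b>0$ unless $\kappa=0$. By the bipolar theorem, $\kappa$ lies in $b$ times the closed convex hull of $\mathcal E$. Hence $\kappa$ is the $\LL^2$ limit of a sequence of finite sums $\widetilde\kappa=\sum_iu_iv_i$ with $u_i\in\LL^\infty(\F)$ and $v_i\in\LL^\infty(\G;\mathbb R^2)$, where the vectors $u=(u_i)$ and $v=(v_i)$ satisfy $\|u\|_2^2,\|v\|_2^2\leq b$. We suppress the index of this sequence and apply operators to $u,v$ componentwise. Expanding the squares, we get
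\begin{equation}\label{eqsingular}
\|T_gu-\lambda v\|_2^2+\|T_g^*v-\lambda u\|_2^2\leq4\lambda^2b-4\lambda\langle g,\widetilde\kappa\rangle\longrightarrow0 .
\end{equation}

Since $\lambda|u|^2-P(g^\top\widetilde\kappa)=\sum_iu_i(\lambda u_i-T_g^*v_i)$, it follows that $\lambda|u|^2\to P(g^\top\kappa)$ in $\LL^1$. Pointwise we have $g^\top\kappa\leq|g+\kappa|^2/4\leq1/4$. Therefore the probability of the event $\{\lambda|u|^2>1\}$ tends to zero, and so does the integral of $|u|^2$ over it. The same holds for $v$. We redefine $u$ and $v$ to be zero on their respective events. This preserves their measurability, the convergence $\widetilde\kappa\to\kappa$, and the convergence to zero of the left-hand side of \eqref{eqsingular}. So we may assume that $|u|,|v|\leq\lambda^{-1/2}$. In particular, $|\kappa|\leq1/\lambda$ and $|g|\leq2/\lambda$.

\emph{Step 2: two approximate identities.}
The operators $\widetilde B\phi:=\sum_iu_iQ(u_i\phi)$ on $\LL^2(\Omega)$ satisfy $0\leq\widetilde B\leq1/\lambda$. Multiplication by $u_i$ commutes with $P$, so $\|P\widetilde B-\widetilde BP\|\leq\varepsilon/\lambda$. Let $B$ be a cluster point of these operators in the weak operator topology. It obeys the same bounds. Let $A\geq0$ be the restriction of $PB$ to $\LL^2(\F)$.

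For $\psi\in\LL^\infty(\G;\mathbb R^2)$ we have $\widetilde B(g^\top\psi)=\sum_iu_i(T_gu_i)^\top\psi$. By \eqref{eqsingular} this gives
\begin{equation}\label{eqB}
B(g^\top\psi)=\lambda\,\kappa^\top\psi .
\end{equation}
Apply $P$ to both sides, use $\|PB(1-P)\|\leq\varepsilon/\lambda$, and take adjoints. We obtain
\begin{equation}\label{eqapprox1}
\|T_gA-\lambda T_\kappa\|\leq2\varepsilon\lambda^{-2}.
\end{equation}

Next, for $\phi\in\LL^\infty(\F)$ we have
$$ T_g^*T_{\widetilde\kappa}\phi=P\Big(\sum_ig^\top v_i\;QP(u_i\phi)\Big). $$
Replacing $QP$ with $PQ$ changes this by at most $2\varepsilon\lambda^{-2}\|\phi\|_2$ in norm. The new expression is $\sum_i(T_g^*v_i)\,PQ(u_i\phi)$. The vector $PQ(u\phi)$ is uniformly bounded, so by \eqref{eqsingular} this expression equals $\lambda P\widetilde B\phi+o(1)$ in $\LL^2$. Hence
\begin{equation}\label{eqapprox2}
\|T_g^*T_\kappa-\lambda A\|\leq2\varepsilon\lambda^{-2}.
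\end{equation}

\emph{Step 3: functional calculus.}
Write $S\approx S'$ if $\|S-S'\|\leq C\varepsilon\lambda^{-C}$. All operators below have norm at most $C\lambda^{-C}$. From \eqref{eqapprox1} and \eqref{eqapprox2} we get
$$ T_g^*T_gA\approx\lambda^2A,\qquad T_\kappa^*T_\kappa\approx\lambda^{-1}AT_g^*T_\kappa\approx A^2,\qquad T_f^*T_f\approx T_g^*T_g+2\lambda A+A^2 . $$
Put $G:=T_f^*T_f-\lambda^2$, and consider the positive operators $G_+:=2\lambda A+A^2$ and $G_-:=\lambda^2-T_g^*T_g$. Then $G\approx G_+-G_-$ and $G_-G_+\approx0$. It follows that $G^2\approx(G_++G_-)^2$.

Positive operators satisfy $\|S^{1/2}-S'^{1/2}\|\leq\|S-S'\|^{1/2}$. Thus $|G|$ is within $C\varepsilon^{1/2}\lambda^{-C}$ of $G_++G_-$. The square of $W:=\max(|T_f|,\lambda)$ is $\lambda^2+(G+|G|)/2$, so it is within $C\varepsilon^{1/2}\lambda^{-C}$ of $(\lambda+A)^2$. Taking square roots once more gives
$$ \|W-(\lambda+A)\|\leq C\varepsilon^{1/4}\lambda^{-C}. $$

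Let $y:=\lambda W^{-1}f^{(2)}=f^{(2)}-\omega_\lambda(|T_f|)f^{(2)}$. Then $y\in\LL^2(\F)$ and $\|y\|_2\leq\|f^{(2)}\|_2$. Since $\|(1-P)BP\|\leq\varepsilon/\lambda$, we have
$$ \|(\lambda+B)y-\lambda f^{(2)}\|_2\leq C\varepsilon^{1/4}\lambda^{-C}\|f^{(2)}\|_2 . $$
On the other hand, \eqref{eqB} with $\psi=(0,1)$ gives $(\lambda+B)g^{(2)}=\lambda f^{(2)}$. As $B\geq0$, we get $\|g^{(2)}\|_2\leq\|f^{(2)}\|_2$ and
$$ \|g^{(2)}-y\|_2\leq\min\big(2,C\varepsilon^{1/4}\lambda^{-N}\big)\|f^{(2)}\|_2\leq C\varepsilon^{1/(4N)}\lambda^{-1}\|f^{(2)}\|_2 $$
for an absolute positive integer $N$. This is the claim, with $\gamma=1/(4N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propcontrol}]
Fix $\tau\in[-1,1]$ and put $f_k:=(h_k,\tau\xi_k)$. Let $\mathcal C_k$, $T_k=T_{f_k}$, $g_k^\lambda$, and $\kappa_k^\lambda$ be the objects defined above for $\F_k$, $\G_k$, and $f_k$. Then $|f_k|\leq2M$ and $\|T_k\|\leq2$.

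Since $g_k^\lambda\in\lambda\mathcal C_k\subseteq\lambda\mathcal C_{k-1}$, we have $\langle\kappa_{k-1}^\lambda,\Delta g_k^\lambda\rangle\leq0$. Substituting $g^\lambda_k=f_k-\kappa^\lambda_k$ gives the control inequality
\begin{equation}\label{eqcontrol}
\|\Delta\kappa_k^\lambda\|_2^2\leq\|\kappa_k^\lambda\|_2^2-\|\kappa_{k-1}^\lambda\|_2^2-2\langle\Delta f_k,\kappa_{k-1}^\lambda\rangle .
\end{equation}

The nearest point depends continuously on $\lambda$. Let $\bar\kappa_k$ be the average of $\kappa_k^\lambda$ with respect to the probability measure $2j4^{-j}\lambda^{2j-1}d\lambda$ on $(0,2)$. The average of $1/\lambda$ is at most $1$. For $0\leq\sigma\leq2$, the average of $\omega_\lambda(\sigma)$ is $4^{-j}\sigma^{2j}/(2j+1)$. Lemma~\ref{lemmathreshold} therefore gives
\begin{equation}\label{eqbar}
|\bar\kappa_k|\leq4M^2,\qquad\|\bar\kappa_k^{(2)}-V_k\|_2\leq CM\rho_k^\gamma\mu^{1/2},
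\qquad\text{where }V_k:=\frac{\tau\,(T_k^*T_k)^j\xi_k}{(2j+1)4^j}.
\end{equation}

The variable $V_{k-1}$ is $\F_{k-1}$-measurable, so
$$ \langle\Delta f_k,\bar\kappa_{k-1}\rangle=\langle\Delta h_k,\bar\kappa^{(1)}_{k-1}\rangle+\tau\langle P_{k-1}\Delta\xi_k,\bar\kappa^{(2)}_{k-1}\rangle+\tau\langle\xi_k-P_{k-1}\xi_k,\bar\kappa^{(2)}_{k-1}-V_{k-1}\rangle . $$
By \eqref{eqbar} and the hypotheses, the absolute values of these terms sum to at most $CM^2\mu$. Now sum \eqref{eqcontrol} in $k$, average in $\lambda$, and use $\|\kappa_n^\lambda\|_2^2\leq\|f_n\|_2^2\leq2\mu$. We get $\sum_k\|\Delta\bar\kappa_k\|_2^2\leq CM^2\mu$. By \eqref{eqbar} again,
$$ \sum_{k=1}^n\|\Delta V_k\|_2^2\leq CM^2\mu . $$

Finally, $T_k^*T_k$ is $H_k^*H_k$ plus $\tau^2$ times a fixed operator. Hence $(2j+1)4^j(\Delta V_k)_{k=1}^n$ is a polynomial in $\tau$ of degree at most $2j+1$, and its derivative at $0$ is $(\Delta\Phi_k^j)_{k=1}^n$. Markov's inequality completes the proof.
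\end{proof}

\section{Proof of Theorem \ref{thmmain}\,(a)}\label{secupper}

Fix $n$ and write $m(X,Y):=\PP(X_n^*>0)+\PP(Y_n^*>0)$. We first treat bounded martingales and a single round of the game.

\begin{proposition}\label{propbounded}
Assume \eqref{eqcomm} and $\sum_{k=0}^n\rho_k^\gamma\leq1$. If $X_n^*,Y_n^*\leq1$, then for all $\alpha>0$,
$$ \PP\big((X\cdot Y)_n^*>\alpha\big)\leq C\exp(-c\alpha^{1/3})\,m(X,Y). $$
Consequently, $\|(X\cdot Y)_n^*\|_t\leq C_t\,m(X,Y)^{1/t}$ for $1\leq t<\infty$.
\end{proposition}

\begin{proof}
Let $S:=\{(X\cdot Y)_n^*>\alpha\}$ and suppose that $s:=\PP(S)>0$. Both $X_n^*$ and $Y_n^*$ are positive on $S$, so $\delta:=s/m(X,Y)\leq1/2$. Put $L:=1+\log(1/\delta)$.

On $S$, let $\nu$ be the first time at which $|X\cdot Y|$ exceeds $\alpha$. Set $\chi_k:=\sgn((X\cdot Y)_\nu)$ on $S\cap\{k\leq\nu\}$ and $\chi_k:=0$ elsewhere. We will prove that
\begin{equation}\label{eqgoal}
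\sum_{k=1}^n\E\,\chi_kX_{k-1}\Delta Y_k\leq CsL^3 .
\end{equation}
The left-hand side is at least $\alpha s$. So \eqref{eqgoal} gives $\alpha\leq CL^3$, which is the desired tail bound.

\emph{Step 1: weights.}
Define nondecreasing sequences
$$ a_k:=\max(\delta,P_0\mathbf 1_S,\ldots,P_k\mathbf 1_S),\qquad b_k:=\max(\delta,Q_0\mathbf 1_S,\ldots,Q_k\mathbf 1_S). $$
For $\phi\in\LL^2(\F_k)$ and $\psi\in\LL^2(\G_k)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqschur}
|\E\,\chi_k\phi\psi|\leq(\E\,a_k\phi^2)^{1/2}(\E\,b_k\psi^2)^{1/2}.
\end{equation}
By Doob's weak inequality, $\E(a_n-\delta)\leq\int_\delta^1(s/u)\,du=s\log(1/\delta)$, and likewise for $b_n$. Hence
\begin{equation}\label{eqvariation}
\sum_{k=1}^n\E\big(\Delta a_k+\Delta b_k+|\Delta\chi_k|\big)\leq2sL,\qquad\E\,a_n(X_n^*)^2\leq sL,\qquad\E\,b_n(Y_n^*)^2\leq sL .
\end{equation}
We also have $\E\,a_k(\Delta X_k)^2=\E\,a_k(X_n-X_{k-1})^2-\E\,a_k(X_n-X_k)^2$. Summing by parts, and doing the same for $Y$, we obtain
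\begin{equation}\label{eqsquare}
\sum_{k=1}^n\E\,a_k(\Delta X_k)^2+\sum_{k=1}^n\E\,b_k(\Delta Y_k)^2\leq CsL .
\end{equation}

The maps $\psi\mapsto a_k^{-1}P_k(\chi_k\psi)$ and $\phi\mapsto b_k^{-1}Q_k(\chi_k\phi)$ are contractions on $\LL^\infty$. So for complex $|z|<1$ the system
\begin{equation}\label{eqsystem}
\phi_k=X_k+z\,a_k^{-1}P_k(\chi_k\psi_k),\qquad\psi_k=z\,b_k^{-1}Q_k(\chi_k\phi_k)
\end{equation}
has a unique bounded solution, given by a power series in $z$. For $|z|\leq1/4$ we have $|\phi_k|,|\psi_k|\leq2$. The series begins with $\phi_k=X_k+z^2\theta_k+\cdots$, where
$$ \eta_k:=b_k^{-1}Q_k(\chi_kX_k),\qquad\theta_k:=a_k^{-1}P_k(\chi_k\eta_k),\qquad|\eta_k|,|\theta_k|\leq1 . $$
We will bound the holomorphic function
$$ F(z):=\big(a_k^{1/2}\Delta(\phi-X)_k\big)_{k=1}^n\in\LL^2(\Omega;\mathbb C^n) $$
efficiently for real $z$ and crudely for complex $z$.

\emph{Step 2: real $z$.}
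Let $z\in[-1/4,1/4]$, and consider the functional
$$ J_k(\phi,\psi):=\E\big(a_k(\phi-X_n)^2+b_k\psi^2-2z\chi_k\phi\psi\big) $$
on $\LL^2(\F_k)\times\LL^2(\G_k)$. By \eqref{eqschur}, its quadratic part is at least $\frac34\E(a_k\phi^2+b_k\psi^2)$. Its Euler--Lagrange equations are \eqref{eqsystem}, so its minimum $m_k$ is attained at $(\phi_k,\psi_k)$. Thus $-2s\leq m_k\leq J_k(0,0)\leq sL$. Moreover,
$$ \tfrac34\E\,a_k(\Delta\phi_k)^2\leq J_k(\phi_{k-1},\psi_{k-1})-m_k\leq m_{k-1}-m_k+9\,\E\big(\Delta a_k+\Delta b_k+|\Delta\chi_k|\big). $$
Summing in $k$ and using \eqref{eqvariation} and \eqref{eqsquare}, we get
\begin{equation}\label{eqreal}
\|F(z)\|\leq C(sL)^{1/2}\qquad\text{for }z\in[-1/4,1/4].
\end{equation}

\emph{Step 3: complex $z$.}
We apply Proposition~\ref{propcontrol} with
$$ h_k:=(a_kb_k)^{-1/2}\chi_k,\qquad\xi_k:=a_k^{1/2}X_k,\qquad M:=1/\delta,\qquad\mu:=s/\delta^2 . $$
The operators $H_k$ are contractions by \eqref{eqschur}. At each point the sequence $(h_k)$ does not change sign, and its modulus is nonincreasing and at most $\mathbf 1_S/\delta$. This gives both conditions on $h_k$. The conditions on $\xi_k$ follow from $\PP(X_n^*>0)\leq\mu$ and the identity $P_{k-1}\Delta\xi_k=P_{k-1}\big(X_k\Delta(a^{1/2})_k\big)$.

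By \eqref{eqsystem} we have $a_k^{1/2}(\phi_k-X_k)=\sum_{j\geq1}z^{2j}\Phi_k^j$. Hence the $k$-th component of $F(z)$ is
$$ \sum_{j\geq1}z^{2j}\Delta\Phi_k^j-(\phi_{k-1}-X_{k-1})\,\Delta(a^{1/2})_k . $$
Since $(\Delta(a^{1/2})_k)^2\leq\Delta a_k$, we conclude that
\begin{equation}\label{eqcomplex}
\|F(z)\|\leq C\delta^{-2}s^{1/2}\qquad\text{for }|z|\leq1/4 .
\end{equation}

Let $N:=\lceil3L\rceil$. By \eqref{eqcomplex} and Cauchy's estimates, the Taylor polynomial of $F$ of degree $N$ differs from $F$ on $[-1/8,1/8]$ by at most $C2^{-N}\delta^{-2}s^{1/2}\leq Cs^{1/2}$. By \eqref{eqreal} it is bounded there by $C(sL)^{1/2}$. Two applications of Markov's inequality give $\|F''(0)\|\leq CL^4(sL)^{1/2}$, that is,
\begin{equation}\label{eqtheta}
\sum_{k=1}^n\E\,a_k(\Delta\theta_k)^2\leq CsL^9 .
\end{equation}

\emph{Step 4: telescoping.}
The definitions of $\eta_k$ and $\theta_k$ and the martingale properties of $X$ and $Y$ give the identities
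\begin{align*}
\E\,b_k(\Delta\eta_k)^2&=\E\,\Delta(b\eta^2)_k+\E\big(\eta_{k-1}^2\Delta b_k-2X_{k-1}\eta_{k-1}\Delta\chi_k\big)-2\,\E\,\chi_k\eta_{k-1}\Delta X_k,\\
\E\,\chi_k\eta_{k-1}\Delta X_k&=\E\big(a_k\Delta\theta_k+\theta_{k-1}\Delta a_k-\chi_k\Delta\eta_k\big)\Delta X_k,\\
\E\,\chi_kX_{k-1}\Delta Y_k&=\E\big(b_k\Delta\eta_k+\eta_{k-1}\Delta b_k-\chi_k\Delta X_k\big)\Delta Y_k .
\end{align*}
Put $\Sigma:=\sum_k\E\,b_k(\Delta\eta_k)^2$ and note that $\E\,b_n\eta_n^2=\E\,\chi_nX_n\eta_n\leq s$. Sum the first two identities in $k$ and apply \eqref{eqschur}--\eqref{eqsquare} and \eqref{eqtheta}. This gives $\Sigma\leq CsL^5+C(sL\Sigma)^{1/2}$, so $\Sigma\leq CsL^5$. In the same way, the third identity bounds the left-hand side of \eqref{eqgoal} by $C(sL\Sigma)^{1/2}+CsL\leq CsL^3$.
\end{proof}

To pass to unbounded martingales we combine Davis's decomposition \cite{Dav} with the usual decomposition into atoms by stopping times. We need the outcome in a pointwise form. Put
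$$ \widehat X_k:=X_k^*+\sum_{l=1}^kP_{l-1}(X_l^*-X_{l-1}^*), $$
and define $\widehat Y_k$ in the same way using $Q_{l-1}$.

\begin{lemma}\label{lemmaatoms}
Let $1\leq p,q<\infty$, $t>2\max(p,q)$, and $\Lambda\geq1$. Suppose that the filtrations are such that
\begin{equation}\label{eqatoms}
\|(X\cdot Y)_n^*\|_t\leq\Lambda\,m(X,Y)^{1/t}\qquad\text{whenever }X_n^*,Y_n^*\leq1 .
\end{equation}
Let $X,Y$ be any martingales for which $Z:=\widehat X_n^{\,p}+\widehat Y_n^{\,q}$ is integrable. Then there is a random variable $G\geq0$ such that $\E G\leq\E Z$ and
$$ (X\cdot Y)_n^*\leq C_{p,q,t}\,\Lambda\,Z^{1/r-1/t}G^{1/t}. $$
\end{lemma}

\begin{proof}
Let $e_k:=\Delta X_k\mathbf 1_{\{X_k^*>2X_{k-1}^*\}}$. Then $|e_k|\leq3(X_k^*-X_{k-1}^*)$ and $|\Delta X_k-e_k|\leq3X_{k-1}^*$. Define martingales $X_k'':=X_0+\sum_{l=1}^k(e_l-P_{l-1}e_l)$ and $X':=X-X''$. They satisfy
$$ |X_0''|+\sum_{l=1}^k|\Delta X_l''|\leq3\widehat X_k,\qquad X_0'=0,\qquad|\Delta X_k'|\leq6X_{k-1}^*, $$
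and hence $|X_k'|\leq10\widehat X_{k-1}$.

For $i\in\mathbb Z$ let $\sigma_i:=\inf\{k:\widehat X_k>2^i\}\wedge n$ and $X^i_k:=X'_{k\wedge\sigma_{i+1}}-X'_{k\wedge\sigma_i}$. The martingale $X^i$ is bounded by $30\cdot2^i$ and vanishes outside $\{\widehat X_n>2^i\}$. Also, $X'=\sum_iX^i$ pointwise. Decompose $Y$ in the same way in its own filtration. Estimating $X'\cdot Y''$ directly and $X''\cdot Y$ by summation by parts, we get
$$ (X\cdot Y)_n^*\leq C\widehat X_n\widehat Y_n+900\Lambda\sum_{i,j}2^{i+j}F_{ij},\qquad F_{ij}:=\frac{(X^i\cdot Y^j)_n^*}{900\Lambda2^{i+j}} . $$
By \eqref{eqatoms}, $\E F_{ij}^t\leq\PP(\widehat X_n>2^i)+\PP(\widehat Y_n>2^j)$.

Write $\alpha_i:=2^{ip}$ and $\beta_j:=2^{jq}$, and set
$$ G_0:=\sum_{i,j}\frac{\alpha_i^2\beta_j^2}{(\alpha_i+\beta_j)^3}F_{ij}^t . $$
The coefficients sum over $j$ to at most $4\alpha_i$, and over $i$ to at most $4\beta_j$. Hence $\E G_0\leq C\E Z$.

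Where $F_{ij}\neq0$ we have $\alpha_i+\beta_j\leq Z$, and so $F_{ij}\leq(G_0Z^3\alpha_i^{-2}\beta_j^{-2})^{1/t}$. Therefore
$$ \sum_{i,j}2^{i+j}F_{ij}\leq G_0^{1/t}Z^{3/t}\sum_{\alpha_i\leq Z}\alpha_i^{1/p-2/t}\sum_{\beta_j\leq Z}\beta_j^{1/q-2/t}\leq C_{p,q,t}\,G_0^{1/t}Z^{1/r-1/t}. $$
Since $\widehat X_n\widehat Y_n\leq Z^{1/r}$, we can take $G:=c(G_0+Z)$.
\end{proof}

We now prove \eqref{eqmain}. Let $d:=D(\rho^\gamma)$. Lemma~\ref{lemmadepth}\,(b), applied to $\rho^\gamma$ with $N=1/\gamma$, gives $d\leq CD(\rho)$. We claim that \eqref{eqatoms} holds with $\Lambda=C_td$ for every $t>2$.

Let $X_n^*,Y_n^*\leq1$ and $m:=m(X,Y)$. Delete $\{1,\ldots,n-1\}$ in $d$ rounds of the game for $\rho^\gamma$. Let $E_l$ consist of $0$, $n$, and the points deleted in the first $l$ rounds. Let $[k]_l$ be the largest element of $E_l$ that does not exceed $k$. For $0\leq k<n$ we have
$$ X_k=X_0+\sum_{l=1}^dU_k^l,\qquad U_k^l:=X_{[k]_l}-X_{[k]_{l-1}} . $$
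The term $X_0$ contributes at most $2m^{1/t}$ to the left-hand side of \eqref{eqatoms}. So it suffices to show, for each fixed $l$, that
\begin{equation}\label{eqlevel}
\|(U^l\cdot Y)_n^*\|_t\leq C_tm^{1/t}.
\end{equation}

Let $I=(a,b)$ run over the pairs of consecutive points of $E_{l-1}$, and let $k_0<\dots<k_e$ be the points of $E_l$ strictly between $a$ and $b$. We ignore pairs with no such points, since $U^l$ vanishes on $[a,b)$ for them. Put
$$ X_i^I:=X_{k_i}-X_a,\qquad x_I:=\max_{a\leq k\leq b}|X_k-X_a|, $$
and define $Y^I$ and $y_I$ similarly. With $k_{e+1}:=b$, the process $U^l$ vanishes on $[a,k_0)$ and equals $X_i^I$ on $[k_i,k_{i+1})$. Hence
\begin{equation}\label{eqgaps}
(U^l\cdot Y)_n^*\leq\sum_I(X^I\cdot Y^I)_e^*+2\sum_Ix_Iy_I .
\end{equation}

Here $X^I$ and $Y^I$ are martingales for $(\F_{k_i})_i$ and $(\G_{k_i})_i$. The rules of the game give $\sum_i\rho_{k_i}^\gamma\leq1$, so Proposition~\ref{propbounded} applies to these filtrations. By Lemma~\ref{lemmaatoms}, with $p=q=2$ and with $2t$ in place of $t$,
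$$ (X^I\cdot Y^I)_e^*\leq C_tZ_I^{1-1/(2t)}G_I^{1/(2t)},\qquad Z_I:=(\widehat{X^I})_e^2+(\widehat{Y^I})_e^2,\qquad\E G_I\leq\E Z_I . $$
For $2\leq u<\infty$, the dual and direct vector-valued Doob inequalities and Burkholder's inequality give
$$ \big\|\big((\widehat{X^I})_e\big)_I\big\|_{\LL^u(\ell^2)}\leq C_u\|(x_I)_I\|_{\LL^u(\ell^2)}\leq C_u\|(X_b-X_a)_I\|_{\LL^u(\ell^2)}\leq C_u\|X_n\|_u\leq C_um^{1/u}. $$
The same holds for $Y$. Taking $u=2t$ controls the last sum in \eqref{eqgaps}. For the first sum we use H\"older's inequality in $I$, then the Cauchy--Schwarz inequality, and then the cases $u=4t-2$ and $u=2$:
$$ \E\Big(\sum_I(X^I\cdot Y^I)_e^*\Big)^t\leq C_t\Big(\E\Big(\sum_IZ_I\Big)^{2t-1}\Big)^{1/2}\Big(\E\sum_IG_I\Big)^{1/2}\leq C_tm . $$
This proves \eqref{eqlevel} and the claim.

Finally, let $\|X_n^*\|_p=\|Y_n^*\|_q=1$ and take $t:=3\max(p,q)$. Lemma~\ref{lemmaatoms}, H\"older's inequality, and the dual Doob inequality give
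$$ \E\big((X\cdot Y)_n^*\big)^r\leq C_{p,q}d^r\,\E\big(Z^{1-r/t}G^{r/t}\big)\leq C_{p,q}d^r\,\E Z\leq C_{p,q}d^r . $$
Estimate \eqref{eqmain} follows by homogeneity.

\section{Proof of Theorem \ref{thmmain}\,(b)}\label{seclower}

We construct two increasing families of projections on a Hilbert space, and then pass to Gaussian variables.

\subsection{The tree and the projections}
Let $N\geq8$ be a sufficiently large absolute integer and put $w:=2^{-N}$. Constants in this section do not depend on $N$ until $N$ has been fixed. Take an integer $\ell\geq0$ with $4N\ell<D(\rho)$. By Lemma~\ref{lemmadepth}, $D(\rho^N)>2\ell$, so some interval is $\ell$-branching for $\rho^N$.

This gives a finite tree of intervals, which we call \emph{nodes}, with all leaves in generation $\ell$. The children of a node are disjoint subintervals of it. After normalizing and discarding children of weight zero, each child $J$ has a weight $w_J$ with
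\begin{equation}\label{eqweights}
0<w_J\leq\rho(J)^N\leq w,
\end{equation}
and the weights of the children of any non-leaf node sum to $1$.

Take orthonormal vectors $e_J$ in a real Hilbert space, one for each node. Let $\K_I$ be the span of the $e_J$ with $J\subseteq I$, and let $v|_I$ denote the orthogonal projection of $v$ onto $\K_I$. Each non-leaf node $J$ will receive a \emph{type}, $\F$ or $\G$, and a vector $\pi_J\in\K_J$ with $\langle\pi_J,e_J\rangle=1$.

For $k\geq0$ we then define three orthogonal projections on $\K_I$.
\begin{itemize}
\item The range of $\sR_k^I$ is spanned by the $e_J$ with $J\subseteq I$ and $\max J<k$.
\item The range of $\sP_k^I$ is spanned by the range of $\sR_k^I$ and by the $\pi_J$ of type $\F$ with $k\in J\subseteq I$.
\item The projection $\sQ_k^I$ is defined in the same way, using type $\G$.
\end{itemize}
These projections increase with $k$. They vanish for $k<\min I$ and equal the identity for $k>\max I$. Informally, one filtration learns $\pi_J$ when $J$ begins, and both learn all of $\K_J$ when $J$ is over.

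Each node will also receive unit vectors $\xi_I,\eta_I\in\K_I$ with $\sP^I_{\min I}\xi_I=\sQ^I_{\min I}\eta_I=0$. For eventually constant sequences of vectors $x,y$ with $x_0=y_0=0$, consider the signed area
$$ \mathcal L(x,y):=\sum_{k\geq1}\big(\langle x_{k-1},\Delta y_k\rangle-\langle y_{k-1},\Delta x_k\rangle\big)=\sum_{k\geq1}\langle\Delta x_k,\,y_\infty-y_k-y_{k-1}\rangle . $$
Let $\mathcal L_I$ be the area of the sequences $(\sP_k^I\xi_I)_k$ and $(\sQ_k^I\eta_I)_k$. We measure the concentration of $v\in\K_I$ on small nodes by the seminorm
$$ [v]_I:=\max\sum_{i\geq1}(w_{I_1}\cdots w_{I_i})^{-1/4}\,\big\|v|_{I_i}\big\|, $$
where the maximum is over all paths $I=I_0\supset I_1\supset\cdots$ from $I$ to a leaf. We will arrange that
\begin{equation}\label{eqinduction}
\mathcal L_I\geq\tfrac1{20}\,\mathrm{height}(I)\qquad\text{and}\qquad[\xi_I]_I,\ [\eta_I]_I,\ [\pi_I]_I\leq\tfrac14,
\end{equation}
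where leaves have height zero.

\begin{lemma}\label{lemmaproj}
Suppose that $[\pi_J]_J\leq1/4$ for all non-leaf nodes $J\subseteq I$. Then $[\sP_k^Iv]_I\leq3(\|v\|+[v]_I)$ for all $v\in\K_I$ and all $k$. The same holds for $\sQ_k^I$.
\end{lemma}

\begin{proof}
Put $\pi_J':=(1-\sR_k^I)\pi_J\in\K_J$. Write $(\sP_k^I-\sR_k^I)v=\sum_J\alpha_J\pi_J'$, where $\alpha_J=0$ unless $J$ has type $\F$ and contains $k$. Fix a path $I=I_0\supset I_1\supset\cdots$ and put $c_i:=(w_{I_1}\cdots w_{I_i})^{-1/4}$, with $c_0=1$. The component of $(\sP_k^I-\sR_k^I)v$ in $\K_{I_i}$ is $u_i+u_i'$, where
$$ u_i:=\sum_{J\subseteq I_i}\alpha_J\pi_J',\qquad u_i':=\sum_{l<i}\alpha_{I_l}\,\pi_{I_l}'|_{I_i}. $$
The vector $u_i$ lies in $\K_{I_i}$ and in the range of $\sP_k^I-\sR_k^I$. Thus $\langle v|_{I_i},u_i\rangle=\langle u_i+u_i',u_i\rangle$, which gives $\|u_i\|\leq\|v|_{I_i}\|+\|u_i'\|$.

Let $U:=\sum_{i\geq0}c_i\|u_i\|$. Since $|\alpha_{I_l}|=|\langle u_l,e_{I_l}\rangle|\leq\|u_l\|$, the hypothesis gives $\sum_ic_i\|u_i'\|\leq U/4$. Hence $U\leq\frac43(\|v\|+[v]_I)$. Together with $[\sR_k^Iv]_I\leq[v]_I$, this proves the lemma, as $1+\frac43+\frac13\leq3$.
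\end{proof}

\subsection{The inductive construction}
For a leaf we take $\xi_I=\eta_I=e_I$, so that $\mathcal L_I=0$. Now let $I$ have children $J_1,J_2,\ldots$, listed from left to right, on which the construction is complete. Write $w_i,\xi_i,\eta_i$ for their weights and vectors. Put
$$ \xi:=\sum_iw_i^{1/2}\xi_i,\qquad\eta:=\sum_iw_i^{1/2}\eta_i,\qquad\sP_k:=\bigoplus_i\sP_k^{J_i},\qquad\sQ_k:=\bigoplus_i\sQ_k^{J_i}, $$
with both projections vanishing on $e_I$. The sequences $x_k:=\sP_k\xi$ and $y_k:=\sQ_k\eta$ have area $\sum_iw_i\mathcal L_{J_i}$.

Since $\mathcal L(y,-x)=\mathcal L(x,y)$, we may exchange the two types and replace $(\xi,\eta)$ with $(\eta,-\xi)$, undoing this exchange at the end of the step. So we can assume that $\langle\xi,\eta\rangle\leq0$. We give $I$ the type $\F$ and set
$$ \pi_I:=e_I+\xi-\eta,\qquad\eta_I:=\eta . $$
Then $\sQ_k^I\eta_I=y_k$.

The sequence $x$ must be corrected for the new information. Put
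$$ \zeta_k:=(1-\sP_{k-1})\pi_I,\qquad\beta_k:=\langle\Delta x_k,\pi_I\rangle,\qquad\Delta\widetilde x_k:=\Delta x_k-\frac{\beta_k}{\|\zeta_k\|^2}\,\zeta_k,\qquad\widetilde x_0:=0 . $$
Note that $\|\zeta_k\|\geq1$. For $k\leq\min I$ we have $\Delta x_k=0$. For $k>\min I$ we have $\Delta\widetilde x_k=(1-\sP_{k-1}^I)\Delta x_k$, which lies in the range of $\sP_k^I-\sP_{k-1}^I$. Therefore $\widetilde x_k=\sP_k^I\widetilde x_\infty$.

The increment $\Delta x_k$ vanishes unless $k-1$ belongs to some $J_i$. By orthogonality of the increments,
$$ \sum_{k-1\in J_i}|\beta_k|\leq2w_i,\qquad\sum_{k-1\in J_i}\beta_k=s_i:=w_i\big(1-\langle\xi_i,\eta_i\rangle\big)\geq0 . $$
Also, $\sum_is_i=1-\langle\xi,\eta\rangle\in[1,2]$. In particular, $\|\widetilde x_\infty\|^2=1-\sum_k\beta_k^2/\|\zeta_k\|^2$ lies in $[1-4w,1]$. We set $\xi_I:=\widetilde x_\infty/\|\widetilde x_\infty\|$.

Let $k-1\in J_i$. Up to vectors in $\K_{J_i}$ of norm $O(w^{1/2})$, the vectors $\zeta_k$ and $\eta-y_k-y_{k-1}$ are, respectively,
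$$ e_I+\sum_{j>i}w_j^{1/2}(\xi_j-\eta_j)\qquad\text{and}\qquad\sum_{j>i}w_j^{1/2}\eta_j-\sum_{j<i}w_j^{1/2}\eta_j . $$
With $\sigma_i:=\sum_{j>i}s_j\leq2$, this gives
$$ \|\zeta_k\|^2=1+2\sigma_i+O(w),\qquad\langle\zeta_k,\eta-y_k-y_{k-1}\rangle=-\sigma_i+O(w). $$
Consequently, if $N$ is large enough,
$$ \mathcal L(\widetilde x,y)-\mathcal L(x,y)=\sum_i\frac{s_i\sigma_i}{1+2\sigma_i}+O(w)\geq\frac1{10}\Big(\Big(\sum_is_i\Big)^2-\sum_is_i^2\Big)-Cw\geq\frac1{20}. $$
Dividing by $\|\widetilde x_\infty\|\leq1$ can only increase the positive area $\mathcal L(\widetilde x,y)$. This proves the first half of \eqref{eqinduction}.

For the second half, let $v$ be any of $\xi$, $\eta$, $\pi_I$, $\zeta_k$. By the induction hypothesis and Lemma~\ref{lemmaproj}, we have $v|_{J_i}=w_i^{1/2}v_i$ with $\|v_i\|+[v_i]_{J_i}\leq C$. Hence $[v]_I\leq Cw^{1/4}$. Since $\sum_k|\beta_k|\leq2$, we also get $[\xi_I]_I\leq Cw^{1/4}$. We now fix $N$ so large that these bounds are at most $1/4$. This completes the induction.

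\subsection{The Gaussian filtrations}
From now on $\K,\sP_k,\sQ_k,\sR_k,\xi,\eta$ denote the finished objects at the root. Fix $k$. The non-leaf nodes containing $k$ form a path $I_0\supset I_1\supset\cdots$, possibly empty. The vectors $v_i:=(1-\sR_k)\pi_{I_i}$ lie in $\K_{I_i}$ and have norm at least $1$. By \eqref{eqweights}, \eqref{eqinduction}, and $N\geq8$, for $i<j$ we have
$$ |\langle v_i,v_j\rangle|\leq\big\|\pi_{I_i}|_{I_j}\big\|\,\|v_j\|\leq\tfrac14\rho_k^{2(j-i)}\|v_i\|\|v_j\| . $$
So the Gram matrix of the normalized $v_i$ differs from the identity by at most $\rho_k/3\leq1/6$ in operator norm. The ranges of $\sP_k-\sR_k$ and $\sQ_k-\sR_k$ are spanned by disjoint subfamilies of the $v_i$. Therefore
$$ \sP_k\sQ_k=\sR_k+\mathsf C_k,\qquad\mathsf C_k:=(\sP_k-\sR_k)(\sQ_k-\sR_k),\qquad\|\mathsf C_k\|\leq\frac{\rho_k/3}{1-1/6}\leq\frac{\rho_k}2 . $$

Let $(W(v))_{v\in\K}$ be the centered Gaussian process with $\E W(u)W(v)=\langle u,v\rangle$. Let $\F_k$, $\G_k$, and $\mathcal H_k$ be generated by its restrictions to the ranges of $\sP_k$, $\sQ_k$, and $\sR_k$. The $j$-th Wiener chaos is the $j$-th symmetric tensor power of $\K$, and the three conditional expectations act on it as $\sP_k^{\otimes j}$, $\sQ_k^{\otimes j}$, and $\sR_k^{\otimes j}$; see \cite[Chapter~4]{Jan}.

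The operator $(\sR_k+\mathsf C_k)^{\otimes j}-\sR_k^{\otimes j}$ is an orthogonal direct sum of tensor products, each having at least one factor $\mathsf C_k$. Hence
\begin{equation}\label{eqcorrelation}
\|P_kQ_k-\E(\cdot|\mathcal H_k)\|_{\LL^2\to\LL^2}\leq\rho_k/2 .
\end{equation}
Together with its adjoint, this gives \eqref{eqcomm}.

Put $X_k:=W(\sP_k\xi)$ and $Y_k:=W(\sQ_k\eta)$, and let $n$ lie to the right of the root interval. These are martingales with standard Gaussian terminal values, so $\|X_n^*\|_p\|Y_n^*\|_q\leq C_{p,q}$. By \eqref{eqinduction} and summation by parts,
$$ \E(X\cdot Y)_n-\E(Y\cdot X)_n\geq\frac\ell{20},\qquad\E(X\cdot Y)_n+\E(Y\cdot X)_n=\E X_nY_n-\sum_{k=1}^n\E\,\Delta X_k\Delta Y_k\geq-2 . $$
Thus $\E(X\cdot Y)_n\geq\ell/40-1$.

The variable $(X\cdot Y)_n$ is a Gaussian polynomial of degree two. On such polynomials all $\LL^r$ norms with $0<r<\infty$ are equivalent \cite[Chapter~5]{Jan}. So \eqref{eqconverse} forces $\Lambda\geq c_{p,q}(\ell/40-1)$. Testing with the constant martingale $X=1$ and the same $Y$ also gives $\Lambda\geq c_{p,q}$.

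If $D(\rho)<\infty$, the largest admissible $\ell$ yields $\Lambda\geq c_{p,q}D(\rho)$. If $D(\rho)=\infty$, take the orthogonal direct sum of the Hilbert space examples over all $\ell$ before introducing $W$. The bound \eqref{eqcorrelation} is unchanged, and no finite $\Lambda$ is possible.

\section{Proof of Corollaries \ref{corK}, \ref{corrates}, and \ref{corint}}

\begin{proof}[Proof of Corollary~\ref{corK}]
As in \cite[\S2]{KS}, we use the identities $KX\cdot Y=X\cdot(K\cdot Y)$ and
$$ (K\cdot XY)_n=\big(X\cdot(K\cdot Y)\big)_n+\big(Y\cdot(K\cdot X)\big)_n+\sum_{k=1}^n\Delta X_k\,\Delta(K\cdot Y)_k . $$
Condition \eqref{eqcomm} is symmetric, so Theorem~\ref{thmmain}\,(a) applies to the first two terms on the right, with the exponents in either order. The maximal function of the last sum is at most the product of the square functions of $X$ and $K\cdot Y$. The Burkholder--Davis--Gundy inequalities control this product. They also give $\|(K\cdot Y)_n^*\|_q\leq C_q\|Y_n^*\|_q$ and $\|(K\cdot X)_n^*\|_p\leq C_p\|X_n^*\|_p$ when $|K_k|\leq1$.
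\end{proof}

\begin{proof}[Proof of Corollary~\ref{corrates}]
By Theorem~\ref{thmmain}, $\Lambda_{p,q}(\rho)$ is comparable to $D(\rho)$. In (a) we have $D(\rho^N)=1$, so $D(\rho)\leq2N$ by Lemma~\ref{lemmadepth}. This also gives sufficiency in (b) and the upper bound in (c).

Conversely, suppose that $\rho_k\geq\varepsilon>0$ for $0\leq k\leq n$. In the game on $\{0,\ldots,n\}$, a round deletes at most $1/\varepsilon$ points from each remaining interval. So $d$ rounds delete at most $(1+1/\varepsilon)^d-1$ points, and therefore
$$ n+2\leq(1+1/\varepsilon)^{D(\rho)}\leq\varepsilon^{-2D(\rho)}. $$
This gives the lower bound in (c). With $\varepsilon=\rho_n$ it gives necessity in (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corint}]
The filtrations sampled along any partition satisfy \eqref{eqcomm} with $\rho=0$. The $\LL^r$ bound follows from Corollary~\ref{corK} and Doob's inequality.

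In general, take $\alpha>0$ with $\alpha\geq A:=\E|X_t|+\E|Y_t|$. Stop each sampled martingale, in its own filtration, when its modulus first exceeds $\alpha$. The maximal functions of the stopped martingales have expectation at most $2\alpha$. Outside an event of probability at most $A/\alpha$, the stopping changes nothing. Corollary~\ref{corK} with $p=q=1$ gives
$$ \PP\Big(\Big|\int_0^tH_s\,d(X_sY_s)\Big|>\alpha^4\Big)\leq\frac A\alpha+\frac{C\alpha}{\alpha^2}, $$
uniformly over elementary $H$ with $|H|\leq1$.
\end{proof}

\section{Additional remarks}\label{secremarks}

We show that \eqref{eqconverse} fails for the filtrations \eqref{eqproduct} whenever $p$ or $q$ lies outside $[1,\infty)$. For infinite exponents, compare the dyadic counterexamples in \cite{Kov}.

On $\Omega_2$, let $Y$ be the simple random walk with steps $\pm1/N$, started at $0$ and stopped at $\pm1$. Take $N$ even and $n=N^2$. By Kolmogorov's inequality, $V:=\sum_{k=1}^n|\Delta Y_k|$ is at least $N/2$ with probability at least $1/2$. The variables $x_k:=\sgn\Delta Y_{k+1}$ are $\F_0$-measurable.

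Using independent coins on $\Omega_1$, define a martingale $X$ that starts at $x_0$ and tries to follow $(x_k)$. At step $k$ it moves to $x_k$ with probability $1-\varepsilon$. Otherwise it moves to $x_{k-1}-(1/\varepsilon-1)\Delta x_k$ and stays there forever. The event $E$ that the first $n$ attempts all succeed belongs to $\G_0$, and on $E$ we have $(X\cdot Y)_n=V$.

For $\varepsilon=1/2$ we have $X_n^*\leq3$, so the pair $X$, $\mathbf 1_EY$ rules out $p=\infty$ as $N\to\infty$. For $p<1$, let $\varepsilon\to0$ first. Then $\PP(E)\to1$ and $\E(X_n^*)^p\leq1+n\varepsilon(2/\varepsilon)^p\to1$, which rules out this case too. To exclude $q=\infty$ and $q<1$, interchange the roles of the two martingales, let $Y_k$ follow $\sgn\Delta X_k$, and use
$$ (X\cdot Y)_n=X_nY_n-X_0Y_0-\sum_{k=1}^nY_k\Delta X_k . $$

Another natural measure of dependence is the conditional maximal correlation $\|P_kQ_k-\E(\cdot|\F_k\cap\G_k)\|_{\LL^2\to\LL^2}$, with the $\sigma$-algebras completed. Bounding it by $\rho_k/2$ implies \eqref{eqcomm}. Our examples satisfy this stronger condition, because \eqref{eqcorrelation} forces $\mathcal H_k=\F_k\cap\G_k$. So the depth gives the sharp constant for this class of filtrations as well.

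Finally, Theorem~\ref{thmmain} identifies the worst case among all pairs of filtrations satisfying \eqref{eqcomm}. An individual pair can have a smaller constant. We have not determined the optimal dependence of the constants on $p$ and $q$.

\end{document}
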